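\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\newtheorem{quel}[thml]{Question}
\numberwithin{equation}{section}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\PO}{\operatorname{P\Omega}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fS}{\mathfrak{S}}
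\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}

\title{Character degrees in principal blocks and the derived length of Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Navarro has asked whether the number of character degrees in a block bounds the derived length of its defect groups. We prove that it does for the principal block of every finite group, at every prime.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in block theory is to recover the structure of a defect group from the characters in the block. For a finite $p$-group $P$, Taketa's theorem bounds the derived length $\dl(P)$ by the number of irreducible character degrees of $P$. Let $B$ be a $p$-block of a finite group $G$ with defect group $D$, and let $\cd(B)$ be the set of degrees of the characters in $\Irr(B)$. The following extension of Taketa's theorem was proposed in \cite{Mar}.

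\begin{quel}[Navarro]\label{A}
Does $\dl(D)\leq|\cd(B)|$ always hold?
\end{quel}

The answer is positive if $|\cd(B)|=1$ \cite{OT}, or if $D$ is normal in $G$ \cite{Rey}. For the principal block $B_0(G)$, Mart\'inez \cite{Mar} settled the case of two degrees. Giannelli, Mart\'inez and Schaeffer Fry \cite{GMS} settled the case of three degrees, and they also treated all blocks of symmetric and alternating groups and of general linear groups in defining characteristic. More recently, Cossey, Lewis, Schaeffer Fry and Tong-Viet \cite{CLST} bounded the derived length of a Sylow $p$-subgroup by one more than the number of irreducible characters of degree divisible by $p$. Their bound counts characters rather than degrees. To our knowledge, Question \ref{A} was open for principal blocks with four or more degrees. We remove the restriction on the number of degrees.

\begin{thml}\label{B}
Let $G$ be a finite group, $p$ a prime and $P$ a Sylow $p$-subgroup of $G$. Then $\dl(P)\leq|\cd(B_0(G))|$.
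\end{thml}

In particular $\dl(P)\leq|\cd(G)|$ for every Sylow subgroup of every finite group. As noted in \cite{GMS}, the solvable case would follow from the Isaacs--Seitz conjecture, which we do not use.

Let $\hgt(B)$ be the set of heights of the characters in $B$. A solvable group with $\dl(P)>|\hgt(B_0(G))|$ is constructed in \cite[Section 5]{GMS}. Our second result shows, for $p$-solvable groups, which part of $P$ is controlled by the heights.

\begin{thml}\label{C}
Let $G$ be $p$-solvable, let $B=B_0(G)$, and let $N=P\cap\bO_{p',p}(G)$, where $P$ is a Sylow $p$-subgroup of $G$. Then
\[\dl(N)\leq|\hgt(B)|\qquad\text{and}\qquad\dl(P/N)\leq|\cd(B)|-|\hgt(B)|.\]
\end{thml}

A normal $p$-subgroup of derived length $a$ supplies $a$ degrees with different $p$-parts. This is Taketa's argument, as used for normal subgroups by Isaacs and Knutson \cite{IK}. The difficulty is that different normal sections may supply the same degrees. To deal with it we introduce a class of \emph{rigid} characters, whose degrees can be enlarged, without changing their $p$-parts, whenever one passes from $G/M$ to $G$ and $M$ has no normal $p$-complement. This suffices for $p$-solvable groups, with no use of the classification of finite simple groups. In Section \ref{s2} we reduce Theorem \ref{B} to two statements on almost simple groups, which are proved in Sections \ref{s3} and \ref{s4} using the classification. Section \ref{s5} contains the proof of Theorem \ref{C}. We do not settle Question \ref{A} for non-principal blocks.

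\section{Reduction to simple groups}\label{s2}

The prime $p$ is fixed, $P$ is a Sylow $p$-subgroup of $G$, and $d(G)=\dl(P)$. We let $\rho$ be the least integer greater than $1$ that is prime to $p$. Constituents are always irreducible. We often use that a character of degree $n$ has a constituent $\chi$ with $\chi(1)_p\leq n_p$.

\subsection{Auxiliary lemmas}

Let $L<N$ be normal subgroups of $G$ such that $N/L$ is a $p$-group. We write $m(N/L)$ for the least degree of an irreducible character of $PL/L$ that is nontrivial on $N/L$.

\begin{lem}\label{chain}
Let $N>1$ be a normal $p$-subgroup of $G$. Then some $\chi\in\Irr(G)$ is nontrivial on $N$ and has $\chi(1)_p=m(N)$. If $N'>1$, then $m(N)<m(N')$.
\end{lem}

\begin{proof}
Let $\gamma\in\Irr(P)$ attain $m(N)$, and take a constituent $\chi$ of $\gamma^G$ with $\chi(1)_p\leq m(N)$. By Clifford's theorem all constituents of $\chi_P$ are nontrivial on $N$, so $m(N)$ divides $\chi(1)$.

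Now let $\lambda^P$ attain $m(N')$, where $\lambda$ is a linear character of $Q\leq P$. Then $N\not\leq Q$. Hence $(1_Q)^P-1_P$ is nontrivial on $N$, and its degree is $m(N')-1$.
\end{proof}

\begin{defi}
Suppose that $m(N/L)>1$. Call $\theta\in\Irr(N)$ \emph{special} if it has $p'$-degree and extends to $PN$ for some Sylow $p$-subgroup $P$ of $G$. Call $\chi\in\Irr(G)$ \emph{rigid for $N/L$} if $\chi(1)_p=m(N/L)$ and $\chi$ lies over $\theta\varphi$, where $\theta$ is special and $1\neq\varphi\in\Irr(N/L)$. An irreducible character of $G$ is \emph{rigid} if it has $p'$-degree or is rigid for some $N/L$.
\end{defi}

Here $\theta_L$ is irreducible, so $\theta\varphi$ is irreducible by Gallagher's theorem. The characters in Lemma \ref{chain} are rigid, and rigid characters of a quotient of $G$ are rigid for $G$.

\begin{lem}\label{special}
Let $m=m(N/L)>1$, let $\theta$ be special, and let $T$ be the stabilizer of $\theta_L$ in $G$. Then $\theta$ is $T$-invariant. If $\chi\in\Irr(G)$ lies over $\theta\varphi$ with $1\ne\varphi\in\Irr(N/L)$, then $\chi=\xi^G$ with $\xi\in\Irr(T)$ and $\xi_N=\theta\Phi$, where $\Phi$ is a character of $N/L$ without trivial constituent and $m$ divides $\Phi(1)$.
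\end{lem}

\begin{proof}
Let $\hat\theta$ extend $\theta$ to $PN=PL$. The $p$-part of the linear character $\det\theta_L$ is $T$-invariant and extends to $PL$. So it has an extension $\delta$ to $T$, by \cite[Theorem 6.26]{Is}. On $PL$, the characters $\delta$ and $(\det\hat\theta)_p$ differ by a linear character of $PL/L$, which is trivial on $N$ because $m>1$. Thus $(\det\theta)_p=\delta_N$ is $T$-invariant. For $g\in T$ we have $\theta^g=\theta\nu$ with $\nu\in\Irr(N/L)$ linear. Taking determinants gives $\nu^{\theta(1)}=1$, so $\nu=1$.

Let $\xi$ be the Clifford correspondent of $\chi$ over $\theta_L$. The constituents of $\xi_N$ have the form $\theta\varphi^g$. So $\xi_{PL}=\hat\theta\hat\Phi$ for a character $\hat\Phi$ of $PL/L$ all of whose constituents are nontrivial on $N/L$. Take $\Phi=\hat\Phi_N$.
\end{proof}

\begin{lem}\label{restrict}
Let $H\leq G$ have $p'$-index. If $\chi\in\Irr(G)$ is rigid for $N/L$, then $\chi_H$ has a constituent $\beta$ that is rigid for $(N\cap H)/(L\cap H)$, and $\beta(1)_p=\chi(1)_p$.
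\end{lem}

\begin{proof}
Keep the notation of Lemma \ref{special} and its proof. After conjugating $\theta\varphi$, we may assume that $P\leq H$. Put $N_1=N\cap H$ and $L_1=L\cap H$. The natural isomorphism $PL_1/L_1\cong PL/L$ carries $N_1/L_1$ to $N/L$, so $m(N_1/L_1)=m$.

Since $p\nmid\theta(1)$, some homogeneous component $W$ of $\theta_{N_1}$ is $P$-invariant and has $p'$-dimension. Say it belongs to $\theta_1\in\Irr(N_1)$. Through $\hat\theta$, the space $W$ is a $PN_1$-module, and a constituent of $p'$-degree of this module extends $\theta_1$. Hence $\theta_1$ is special. Let $T_1=H_{\theta_1}$ and $U=T\cap T_1\geq P$.

Let $\mathcal P$ be a projective representation of $T$ associated with $\theta$. It is also associated with $\theta_L$, so $\xi$ is afforded by $\mathcal Q\otimes\mathcal P$, where $\mathcal Q$ is a projective representation of $T/L$ on a space $V$, and $\mathcal Q_N$ affords $\Phi$ (see \cite[Chapter 10]{N18}). As $\mathcal P(U)$ preserves $W$, the subspace $V\otimes W$ is a $U$-submodule. Its character $\xi_0$ has $\xi_0(1)_p=m$ and restricts to $N_1$ as a multiple of $\theta_1\Phi_{N_1}$.

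By Mackey's formula, $\xi_0^{T_1}$ is a summand of $\chi_{T_1}$. Choose a constituent $\xi_1$ of it with $\xi_1(1)_p\leq m$. It lies over $\theta_1\varphi_1$ for some nontrivial $\varphi_1\in\Irr(N_1/L_1)$. By Lemma \ref{special}, $T_1$ is the stabilizer of $(\theta_1)_{L_1}$ in $H$. So $\beta=\xi_1^H$ is an irreducible constituent of $\chi_H$, and the same lemma shows that $m$ divides $\beta(1)$.
\end{proof}

The next lemma is the main tool of the paper.

\begin{lem}\label{step}
Suppose that $M\trianglelefteq G$ has no normal $p$-complement, and let $\chi$ be a rigid character of $G/M$. Then $G$ has a rigid character $\chi'$ with $\chi'(1)_p=\chi(1)_p$ and $\chi'(1)\geq\rho\chi(1)$.
\end{lem}

\begin{proof}
Let $M_1=\bO^p(M)$ and $K=\bO^{p'}(M_1)>1$, and let $K/K_0$ be a chief factor of $G$. We first find $\mu\in\Irr(K/K_0)$ of $p'$-degree such that $H=G_\mu$ has $p'$-index, $\mu$ has an extension $\hat\mu$ to $H$, and $c=|M:M\cap H|\,\mu(1)>1$.

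If $K/K_0$ is abelian, it is the Sylow $p$-subgroup of $M_1/K_0$. Since $\bO^p(M_1)=M_1$, the group $M_1$ fixes no nontrivial element or character of $K/K_0$. By the Frattini argument, the normalizer of a $p$-complement of $M_1/K_0$ complements $K/K_0$ in $G/K_0$. So any nontrivial $P$-invariant $\mu$ will do.

Suppose that $K/K_0=S^t$ with $S$ nonabelian simple. By \cite[Theorem 3.3]{NT}, $S$ has a nontrivial irreducible character $\alpha$ of $p'$-degree that extends to its stabilizer $I$ in $\Aut(S)$, with $p\nmid|\Aut(S):I|$. Then $\alpha\times\dots\times\alpha$ extends to $I\wr\fS_t$, and we take for $\mu$ a $P$-invariant $\Aut(S^t)$-conjugate of it, as in \cite[Theorem 2.1]{Hun}.

Now choose a rigid constituent $\beta$ of the restriction of $\chi$ to $HM/M$ with $\beta(1)_p=\chi(1)_p$, using Lemma \ref{restrict} if $p\mid\chi(1)$. View $\beta$ as a character of $H$. By the theorems of Gallagher and Clifford, $\chi'=(\hat\mu\beta)^G$ is irreducible. Since $c$ is prime to $p$, we have $\chi'(1)_p=\chi(1)_p$ and
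\[\chi'(1)=c\,|G:HM|\,\beta(1)\geq c\chi(1)\geq\rho\chi(1).\]

It remains to prove that $\chi'$ is rigid when $\chi$ is rigid for $N/L$, where $M\leq L$. Let $\beta$ lie over $\theta_1\varphi$, where $\theta_1$ is a special character of $N_1=N\cap H$, trivial on $K$, and $1\neq\varphi\in\Irr(N/L)$. Let $\hat\theta_1$ extend $\theta_1$ to $PN_1$, with $P\leq H$. Then $\theta'=(\hat\mu_{N_1}\theta_1)^N$ is irreducible of $p'$-degree, and $(\hat\mu_{PN_1}\hat\theta_1)^{PN}$ extends it. So $\theta'$ is special, and $\chi'$ lies over $\theta'\varphi$.
\end{proof}

Congruences between character values are taken modulo the maximal ideal of the local ring $\mathcal O$ used to define $p$-blocks.

\begin{lem}\label{block}
Let $\Psi$ be a character of $G$ of $p'$-degree such that $\Psi(x)\equiv\Psi(1)$ for all $x\in\bC_G(P)$. If $\chi\in\Irr(B_0(G))$, then $\Psi\chi$ has a constituent $\chi'$ in $B_0(G)$ with $\chi'(1)_p\leq\chi(1)_p$.
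\end{lem}

\begin{proof}
Let $\sum a_xx$ be the idempotent of $B_0(G)$, and put $z=\sum a_x\Psi(x)x\in\bZ(\mathcal OG)$. The part of $\Psi\chi$ that lies in $B_0(G)$ has degree $\chi(1)\omega_\chi(z)$. Summing over the orbits of $P$ on $G$, we get
\[\omega_\chi(z)\equiv\sum_{x\in G}a_x\Psi(x)\equiv\Psi(1)\sum_{x\in\bC_G(P)}a_x\equiv\Psi(1)\sum_{x\in G}a_x=\Psi(1).\]
So that degree has $p$-part $\chi(1)_p$.
\end{proof}

\subsection{Results needed on simple groups}

Let $A$ be an almost simple group whose socle $S$ has order divisible by $p$, and let $d=d(S)$. We use the standard fact that
\begin{equation}\label{out}
\theta(1)>|\Out(S)|\qquad\text{for all }1\neq\theta\in\Irr(S).
\end{equation}
For groups of Lie type it follows from the degree bounds in \cite{LS}, and for the other groups it is clear.

We call $\alpha\in\Irr(B_0(A))$ \emph{admissible} if it has $p'$-degree and is nontrivial on $S$. We then write $\alpha^\circ$ for the degree of a constituent of $\alpha_S$. A \emph{family} is a nonempty set $\cA$ of admissible characters such that
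\[\operatorname{lcm}(\alpha^\circ,\beta^\circ)>\min\{\alpha(1),\beta(1)\}\qquad\text{for all distinct }\alpha,\beta\in\cA.\]
This inequality holds if $\alpha(1)<\beta^\circ$, and also if $\alpha_S$ is irreducible and $\beta^\circ\nmid\alpha(1)$. The family is \emph{firm} if it satisfies one of the following conditions.
\begin{itemize}
\item[(F1)] Some $\psi\in\cA$ of largest degree is irreducible on $S$, and for every proper subgroup $M$ of $p'$-index in $S$ there is $x\in S$ with $\psi(x)\neq0$ whose order is not an element order of $M$.
\item[(F2)] $S$ is of Lie type in characteristic $p$, and $\alpha(1)<|S|_{p'}$ for all $\alpha\in\cA$.
\end{itemize}
We do not count $\PSp_4(2)'$, $G_2(2)'$ and ${}^2F_4(2)'$ as groups of Lie type in characteristic $2$, nor ${}^2G_2(3)'$ in characteristic $3$.

Two positive integers $x,y$ form a \emph{close pair} if $x_p=y_p>1$ and $x<y<\rho x$. A \emph{reserve} for $A$ is a set of pairwise disjoint close pairs with the following property, if it is not empty: for some $\sigma\in\Irr(S)$ that extends to $A$ and has $\sigma(1)\nmid|\Out(S)|^2$, each member of each pair is the degree of an irreducible character of $A$ lying over neither $1_S$ nor $\sigma$.

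The next two theorems are proved in Sections \ref{s3} and \ref{s4}.

\begin{thm}\label{simple1}
The group $A$ has a family $\cA$ of size $k$ and a reserve of size $r$ for which one of the following holds.
\begin{itemize}
\item[(i)] $k+r\geq d+1$.
\item[(ii)] $k+r\geq d$ and $\cA$ is firm.
\item[(iii)] $p=2$, $S=\PSL_2(q)$ with $q\equiv\pm1\pmod 8$, and $\cA$ is firm and consists of an extension of the Steinberg character $\St$.
\end{itemize}
\end{thm}

\begin{thm}\label{simple2}
Let $\hat S$ be a perfect central extension of $S$. Then one of the following holds.
\begin{itemize}
\item[(i)] $A$ has a family of size at least $d(\hat S)$.
\item[(ii)] $d\geq2$ and $A$ has a family of size at least $d(\hat S)-1$.
\item[(iii)] $B_0(S)$ has $d(\hat S)$ character degrees greater than $1$, any two $a,b$ of which satisfy $a\nmid b|\Out(S)|$ or $b\nmid a|\Out(S)|$.
\end{itemize}
\end{thm}

\subsection{The reduction theorem}

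In the next two lemmas, $\Gamma$ is a group with a unique minimal normal subgroup $X=S_1\times\dots\times S_t$, where $S_i\cong S$, and $A=\bN_\Gamma(S_1)/\bC_\Gamma(S_1)$. We embed $\Gamma$ in $A\wr\fS_t$. For $\alpha\in\Irr(A)$, the tensor induced character $\alpha^\otimes$ is the restriction to $\Gamma$ of the usual extension of $\alpha\times\dots\times\alpha$. Its use in principal blocks follows \cite{GRSS} and \cite[Lemma 2.4]{GMS}. For admissible $\alpha$, let $n(\alpha)$ be the least $p'$-degree of an irreducible character of $\Gamma$ lying over a constituent of $(\alpha^\otimes)_X$.

\begin{lem}\label{wreath}
Let $\cA$ be a family for $A$.
\begin{itemize}
\item[(i)] Let $a>1$ be a degree of $S$, and let $\chi\in\Irr(\Gamma)$ lie over a character of $X$ of degree $a^t$. Then $\chi(1)\notin\cd(\Gamma/X)$. If $b^t\mid\chi(1)$, then $b\mid a|\Out(S)|$.
\item[(ii)] The numbers $n(\alpha)$, for $\alpha\in\cA$, are distinct and lie outside $\cd(\Gamma/X)$.
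\item[(iii)] $B_0(\Gamma)$ has at least $|\cA|$ degrees that are prime to $p$ and lie outside $\cd(\Gamma/X)$.
\item[(iv)] If $A$ has a reserve of size $r$, then $\cd(\Gamma)\setminus\cd(\Gamma/X)$ contains $r$ disjoint close pairs.
\end{itemize}
\end{lem}

\begin{proof}
The number $\chi(1)/a^t$ and all degrees of $\Gamma/X$ divide $|\Out(S)|^t\,t!$, and $(t!)_\ell<\ell^t$ for every prime $\ell$. Together with \eqref{out}, this gives (i).

The number $n(\alpha)$ is a multiple of $(\alpha^\circ)^t$ and is at most $\alpha(1)^t$. By the definition of a family, no number has these properties for two members of $\cA$. This gives (ii). It also gives (iii), once we know that $\alpha^\otimes$ satisfies the hypothesis of Lemma \ref{block}. So let $x$ centralize a Sylow $p$-subgroup of $\Gamma$. Then $x$ normalizes every $S_i$, so $x=(x_1,\dots,x_t)\in\Gamma\cap A^t$. The $i$th projection $A_i$ of $\Gamma\cap A^t$ is normal in $A$, and $x_i$ centralizes a Sylow $p$-subgroup of $A_i$. The constituents of $\alpha_{A_i}$ lie in $B_0(A_i)$, so $\alpha(x_i)\equiv\alpha(1)$. Hence $\alpha^\otimes(x)\equiv\alpha(1)^t$.

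For (iv), let $\xi\in\Irr(A)$ lie over neither $1_S$ nor $\sigma$. The character $\sigma\times\dots\times\sigma$ of $S_2\times\dots\times S_t$ extends to $\bN_\Gamma(S_1)$. The product of this extension with $\xi$ induces an irreducible character of $\Gamma$ of degree $t\,\sigma(1)^{t-1}\xi(1)$. This degree does not divide $|\Out(S)|^t\,t!$. For $t=1$ use \eqref{out}, and for $t>1$ use a prime $\ell$ with $\sigma(1)_\ell>|\Out(S)|_\ell^2$.
\end{proof}

\begin{lem}\label{firm}
Let $\cA$ be firm, and let $H\leq\Gamma$ have $p'$-index, with $X\not\leq H$. Let $b_0$ and $b_1$ be the largest $p'$-degrees of $\Gamma/X$ and of $H$. Then $|\Gamma:H|\,b_1$ exceeds $b_0$ and every $n(\alpha)$ with $\alpha\in\cA$. It also exceeds $\alpha(1)^tb_0$ if $\alpha\in\cA$ is irreducible on $S$.
\end{lem}

\begin{proof}
Let $\chi_0\in\Irr(\Gamma/X)$ have degree $b_0$. If $\chi\in\Irr(\Gamma)$ has $p'$-degree and is not induced from $H$, then a constituent of $\chi_H$ of $p'$-degree shows that $|\Gamma:H|\,b_1>\chi(1)$. This applies to $\chi_0$, since $X\not\leq H$.

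Let $\Sigma=\{i\mid S_i\not\leq H\}$. For $i\in\Sigma$, the projection $M_i$ of $H\cap X$ to $S_i$ has $p'$-index and normalizes $H\cap S_i>1$. So it is a proper subgroup.

Assume (F1), and choose $x$ for one of these subgroups $M_i$. No $\Gamma$-conjugate of $(x,\dots,x)$ lies in $H$, but the irreducible character $\psi^\otimes\chi_0$ does not vanish on it. Thus $|\Gamma:H|\,b_1>\psi(1)^tb_0$, which implies all the assertions.

Assume (F2), and let $U$ be a Sylow $p$-subgroup of $S$. A linear character of $U$ is \emph{regular} if it is nontrivial on each simple root subgroup and trivial on the other positive root subgroups. The number of regular characters is prime to $p$, they are permuted by $\bN_{\Aut(S)}(U)$, and each has stabilizer $U$ in $\bN_S(U)$. We need the following fact, whose proof is the classical argument for Gelfand--Graev characters (compare \cite[Section 8.1]{Car}).

\smallskip
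\emph{If $\langle U,y\rangle<S$, and $\nu_1^y$ agrees with $\nu_2$ on $U\cap U^y$ for some regular $\nu_1,\nu_2$, then $y$ normalizes $U$.}
\smallskip

Indeed, $\langle U,y\rangle$ lies in a proper parabolic subgroup \cite[Theorem 2.6.7]{GLS}. By the Bruhat decomposition, we may assume that $y$ represents an element $w$ of the Weyl group whose support $J$ is a proper subset of the simple roots. The hypothesis implies that if $a$ is simple and $w(a)$ is positive, then $w(a)$ is simple. Suppose that $J\ne\emptyset$, and take a simple root $a\notin J$ adjacent to $J$. Then $w(a)-a$ lies in the span of $J$, so $w(a)=a$. But the stabilizer of $a$ in $W_J$ is generated by the reflections in those roots of $J$ that are orthogonal to $a$. This contradicts the definition of $J$. Hence $w=1$.

Now let $P\leq H$ be a Sylow $p$-subgroup, and put $Y=\prod_{i\in\Sigma}S_i$ and $R=P\cap Y$. Then $P$ fixes some $\nu\in\Irr(R)$ that is regular on every factor. The stabilizer $I$ of $\nu$ in $\bN_H(R)$ satisfies $P\leq I$ and $I\cap Y=R$. A Sylow $p$-subgroup of $\Aut(S)$ splits over $U$, so $P$ splits over $P\cap X$ and hence over $R$. Therefore $\nu$ extends to $P$, and so to a character $\hat\nu$ of $I$ by \cite[Theorem 6.26]{Is}.

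Let $\alpha\in\cA$. Since $IY$ stabilizes $\Sigma$, the restriction of $\alpha^\otimes\chi_0$ to $IY$ is a product $\Psi_1\Psi_2$, where $\Psi_1(1)=\alpha(1)^{|\Sigma|}$ and $\Psi_2$ is trivial on $Y$. Let $\beta$ be a constituent of $\Psi_2$ of $p'$-degree. We claim that $(\hat\nu\beta_I)^H$ is irreducible. If $h\in H$ intertwines $\hat\nu\beta_I$ with itself, then $\nu^h$ and $\nu$ agree on $R\cap R^h$. By the Frattini argument, $h=gy$ with $g\in\bN_H(R)$ and $y\in H\cap Y$. The fact above, applied in each $M_i$, shows that $y$ normalizes $R$. So $h\in I$, and the claim follows from Mackey's criterion. Consequently
\[|\Gamma:H|\,b_1\geq|\Gamma:I|\,\beta(1)=|\Gamma:IY|\,|S|_{p'}^{|\Sigma|}\,\beta(1)>\Theta(1),\qquad\text{where }\Theta=(\Psi_1\beta)^\Gamma.\]
The character $\Theta$ has $p'$-degree, and its constituents lie over constituents of $(\alpha^\otimes)_X$. Hence $\Theta(1)\geq n(\alpha)$. If $\alpha_S$ is irreducible, then $\alpha^\otimes\chi_0$ is an irreducible constituent of $\Theta$.
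\end{proof}

We first count degrees without regard to blocks. Call a set of degrees of rigid characters of $G$ \emph{sparse} if it contains no close pair. Let $\mathsf s(G)$ be the largest size of a sparse set, and note that a sparse set of this size contains all $p'$-degrees of $G$. Let $\mathsf r(G)$ be the largest number of disjoint close pairs in $\cd(G)$, and put $\mathsf c(G)=\mathsf s(G)+\mathsf r(G)$. These numbers do not increase on passing to a quotient. A sparse set omits a member of each close pair, so $\mathsf c(G)\leq|\cd(G)|$.

\begin{thm}\label{all}
Assume Theorem \ref{simple1}. Then $d(G)\leq\mathsf c(G)\leq|\cd(G)|$ for every finite group $G$.
\end{thm}

\begin{proof}
We use induction on $|G|$, so we may assume that $\bO_{p'}(G)=1$.

\medskip
\emph{Step 1: If $M\trianglelefteq G$ has no normal $p$-complement and $N\trianglelefteq G$ is a $p$-group, then $\mathsf s(G)\geq\mathsf s(G/M)+\dl(N)$.}
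\medskip

Let $\cD$ be a largest sparse set for $G/M$. The numbers $m_i=m(N^{(i)})$, for $0\leq i<\dl(N)$, are strictly increasing by Lemma \ref{chain}. For each $i$ we add to $\cD$ a rigid degree with $p$-part $m_i$. If $\cD$ has no member with this $p$-part, we use Lemma \ref{chain}. Otherwise we apply Lemma \ref{step} to the largest such member. The resulting set is sparse.

\medskip
\emph{Step 2: We may assume that $\Gamma=G/\bO_p(G)$ has a unique minimal normal subgroup $X=S^t$, which is nonabelian and has order divisible by $p$.}
\medskip

Put $N_0=\bO_p(G)$. If $N_0=G$, we are done by Lemma \ref{chain}. A normal subgroup $M>N_0$ has no normal $p$-complement. So if $d(G/M)=d(\Gamma)$ for such an $M$, then Step 1 and induction give $\mathsf c(G)\geq d(\Gamma)+\dl(N_0)\geq d(G)$. We may therefore assume that every proper quotient of $\Gamma$ has a smaller value of $d$. Then $\Gamma$ has only one minimal normal subgroup, and this is neither a $p'$-group nor a $p$-group.

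\medskip
\emph{Step 3: Write $X=M/N_0$, and let $K=\bO^p(M)$, $N=K\cap N_0$ and $a=\dl(N)$. We may assume that $d(G)\leq d(\Gamma)+a$.}
\medskip

The group $G/N$ embeds in $G/K\times\Gamma$, so $d(G/N)$ equals $d(G/K)$ or $d(\Gamma)$. In the first case, Step 1 applied to $K$ and $N$ finishes the proof.

\medskip
\emph{Step 4: The result holds in cases (i) and (ii) of Theorem \ref{simple1}.}
\medskip

Start with a largest sparse set for $\Gamma/X=G/M$. Add the $k$ numbers $n(\alpha)$. As in Step 1, also add one degree for each $i$ with $m_i=m(N^{(i)})>1$. There are $a$ such values of $i$, unless $a>0$ and $m_0=1$, when there are $a-1$.

Suppose that $m_0=1$ and $\cA$ is firm. Some nontrivial linear $\lambda\in\Irr(N)$ extends to $P$, and hence to a character $\hat\lambda$ of $H=G_\lambda\geq P$. Since $\bO^p(K)=K$, we have $K\not\leq H$. The characters $(\hat\lambda\beta)^G$ with $\beta\in\Irr(H/N_0)$ are irreducible. So Lemma \ref{firm} gives a $p'$-degree of $G$ larger than all $p'$-degrees chosen so far, and we add it too.

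Thus $\mathsf s(G)\geq\mathsf s(\Gamma/X)+k+a-1$ in general, and
\begin{equation}\label{count}
\mathsf s(G)\geq\mathsf s(\Gamma/X)+k+a\qquad\text{if $\cA$ is firm.}
\end{equation}
Also $\mathsf r(G)\geq\mathsf r(\Gamma/X)+r$ by Lemma \ref{wreath}(iv). In cases (i) and (ii), induction now gives $\mathsf c(G)\geq d(\Gamma/X)+d(S)+a\geq d(G)$.

\medskip
\emph{Final Step: The result holds in case (iii).}
\medskip

Here $p=2$, $d(S)=2$ and $k=1$, so the count in Step 4 falls short by at most one. If the largest odd degree $b_0$ of $\Gamma/X$ is not $1$, we add the odd degree $q^tb_0$. It is new by Lemmas \ref{wreath}(i) and \ref{firm}. So assume that $b_0=1$. Then $\Gamma/X$ has a normal $2$-complement by Thompson's theorem \cite[Corollary 12.2]{Is}, and Lemma \ref{chain} gives $\mathsf s(\Gamma/X)\geq d(\Gamma/X)$. By \eqref{count}, it suffices to show that $d(\Gamma)\leq2$ or that $\cd(\Gamma)$ contains a close pair.

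The Sylow $2$-subgroups of $\Aut(S)$ are cyclic-by-abelian. So $d(\Gamma)\leq2$ if $\Gamma$ induces a group of odd order on the factors of $X$. Otherwise some element interchanges two factors, say $S_1$ and $S_2$. Let $E$ be the group induced on $S_1\times S_2$ by its normalizer. We have $E\leq A_0\wr C_2$, where $A_0$ is the group induced on $S_1$ by $\bN_E(S_1)$. The irreducible characters of $E$ that lie over a product of two nontrivial characters induce irreducibly to $\Gamma$ from $\bN_\Gamma(S_1\times S_2)$. It is therefore enough to find a close pair among their degrees.

Let $q\equiv\eps\pmod8$ with $\eps=\pm1$, and let $h=(q+\eps)/2$. Then $h$ is odd and $h<q<3h$. The group $S$ has two characters $\eta,\eta'$ of degree $h$. It also has an $\Aut(S)$-invariant character $\tau$ of degree $2h$, attached to the characters of order $4$ of its torus of order $(q-\eps)/2$. The stabilizer $A_1$ of $\eta$ in $A_0$ has index at most $2$, and $A_1/S$ is cyclic. So $\eta$, $\eta'$ and $\tau$ extend to $A_1$.

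If $A_1=A_0$, then $\eta\times\eta'$ and $\eta\times\St$ give the close pair $\{2h^2,2hq\}$. Suppose that $A_1<A_0$. Then $\eta\times\St$ gives the degree $4hq$. The stabilizer $E_1=E\cap(A_1\wr C_2)$ of $\eta\times\eta$ has index $2$ or $4$ in $E$. If the index is $4$, then $\eta\times\eta$ gives the degree $4h^2$. If it is $2$, then $\tau\times\tau$, which extends to $E_1$, gives the degree $4h^2$ or $8h^2$. If it does not give $4h^2$, then $\tau$ does not extend to $A_0$. In that case $A_0$ has a character of degree $4h$ over $\tau$, and $\tau\times\St$ gives the degree $8hq$. So we always obtain $\{4h^2,4hq\}$ or $\{8h^2,8hq\}$.
\end{proof}

\begin{thm}
Theorems \ref{simple1} and \ref{simple2} imply Theorem \ref{B}.
\end{thm}

\begin{proof}
We use induction on $|G|$. The principal block of a quotient is contained in $B_0(G)$, so we may assume that $\bO_{p'}(G)=1$. If $G$ has no components, then $\bC_G(\bO_p(G))\leq\bO_p(G)$. In this case $G$ has only one block \cite[Lemma 2.5]{GMS}, and Theorem \ref{all} applies.

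Otherwise let $E$ be the normal closure of a component $\hat S$, and let $C=\bC_G(E)$. The group $\Gamma=G/C$ has the unique minimal normal subgroup $X=EC/C\cong S^t$, where $S=\hat S/\bZ(\hat S)$ has order divisible by $p$. Put $j=d(G/E)$, $j'=d(\Gamma/X)\leq j$ and $R=P\cap E$. Then $P^{(j')}\leq R(P\cap C)$, and these two factors commute. For $i\geq j$ it follows that $P^{(i)}\leq R^{(i-j')}\bZ(E)$, and hence that $P^{(i+1)}\leq R^{(i+1-j')}$. Therefore
\[\dl(P)\leq\max\{j'+d(\hat S),\ j+1\}.\]

We claim that $B_0(\Gamma)$ has $d(\hat S)$ degrees outside $\cd(\Gamma/X)$. In case (i) of Theorem \ref{simple2}, this is Lemma \ref{wreath}(iii). For the other cases, recall that every character in $B_0(X)$ lies under one in $B_0(\Gamma)$. In case (ii), $B_0(S)$ has a character of degree divisible by $p$ by \cite{MN21}, and Lemma \ref{wreath}(i) provides the one further degree that we need. Case (iii) follows directly from Lemma \ref{wreath}(i). By induction, $|\cd(B_0(G))|\geq j'+d(\hat S)$.

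Finally, let $\chi\in\Irr(B_0(G/E))$ have the largest possible degree. Let $\alpha$ be admissible, and view $\Psi=\alpha^\otimes$ as a character of $G$. We saw in the proof of Lemma \ref{wreath} that Lemma \ref{block} applies to $\Psi$. So $\Psi\chi$ has a constituent $\chi'$ in $B_0(G)$. Let $e\leq|\Out(S)|$ be the multiplicity of a constituent in $\alpha_S$. Since $\chi$ is a constituent of $\chi'\overline\Psi$ that is trivial on $E$, we get from \eqref{out} that
\[\chi(1)\leq[\chi'_E,\Psi_E]=\chi'(1)\,(e/\alpha^\circ)^t<\chi'(1).\]
By induction, $|\cd(B_0(G))|\geq j+1$.
\end{proof}

\section{Groups of Lie type}\label{s3}

We keep the notation $A$, $S$ and $d$. We use the following result of Murai \cite[Lemma 4.3]{Mur}: if $N\trianglelefteq G$, then a $P$-invariant character of $p'$-degree in $B_0(N)$ lies under a character of $p'$-degree in $B_0(G)$. Before turning to groups of Lie type, we dispose of two other cases.

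\begin{pro}\label{abelian}
If $p\geq5$, then $A$ has a family of size $2$. In particular, Theorem \ref{simple1}(i) holds if $p\geq5$ and $d=1$.
\end{pro}

\begin{proof}
We apply \cite[Proposition 2.1]{GRSS}. For $S\neq\PO_8^+(q)$, it gives nontrivial $\alpha,\beta\in\Irr(B_0(S))$ of $p'$-degree such that $\alpha$ extends to $B_0(A)$, $\beta$ is invariant under a Sylow $p$-subgroup of $\Aut(S)$, and $\beta(1)\nmid\alpha(1)$. Apply Murai's result to a suitable conjugate of $\beta$. For $S=\PO_8^+(q)$, it gives admissible $\alpha,\beta$ with $\beta(1)\leq2\beta^\circ<\alpha^\circ$.
\end{proof}

\begin{pro}\label{sporadic}
Theorem \ref{simple1}(i) holds if $S$ is sporadic or $S={}^2F_4(2)'$.
\end{pro}

\begin{proof}
This is a finite inspection of the character tables in \cite{Atl}. For nonabelian Sylow subgroups, most values of $d$ are given in \cite[Table 1]{CLST}. For the others we use Mann's bound $\log_p|S|_p\geq2^{d-1}+2d-4$ \cite{Man}. Recall that $|\Out(S)|\leq2$.

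If $p$ is odd, then $B_0(S)$ has $d+1$ degrees that are prime to $p$ and greater than $1$, none of which is twice another. Admissible characters over the corresponding characters form a family.

If $p=2$, all characters of odd degree lie in the principal block. The nontrivial $\Aut(S)$-invariant ones have at least $d+1$ degrees, except for the following six groups, all with $d=3$.
\[\begin{array}{l|l|l}
S&\text{degrees in the family}&\text{reserve}\\\hline
J_2&63,\ 175,\ 225&\{90,126\}\\
J_3&1215,\ 1615&\{1920,2432\},\ \{2754,3078\}\\
He&1275,\ 17493,\ 20825&\{6272,6528\}\\
O'N&58311,\ 58653,\ 116963&\{143374,175770\}\\
{}^2F_4(2)'&325,\ 351,\ 675&\{650,1350\}\\
McL&231,\ 5103,\ 9625&\{2\cdot8019,\ 2\cdot10395\}
\end{array}\]
The last reserve is for $A=McL.2$. For $A=McL$ we add the degree $8019$ to the family instead. For $\sigma$ we take the restriction of a member of the family.
\end{proof}

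Now let $S$ be of Lie type over $\mathbb F_q$, and let $\wt S$ be its group of inner-diagonal automorphisms. We write $\PSL_n^\eps(q)$ for the linear ($\eps=1$) and unitary ($\eps=-1$) groups, and $\Phi_i$ for the $i$th cyclotomic polynomial evaluated at $q$. In all reserves below, $\sigma=\St$. Unipotent degrees are taken from \cite[Sections 13.8 and 13.9]{Car}.

Every irreducible character of $\wt S$ extends to its stabilizer in $\Aut(S)$. This is clear when $\Aut(S)/\wt S$ is cyclic, and otherwise it is proved in \cite[Section 2.D]{Sp}. Call $\alpha\in\Irr(B_0(\wt S))$ \emph{usable} if it has $p'$-degree, and $\alpha_S$ is irreducible, nontrivial, and has the same stabilizer in $\Aut(S)$ as $\alpha$.

\begin{lem}\label{usable}
Let $\alpha$ be usable, and suppose that $o=|A:A_\alpha|$ is prime to $p$. Then $\alpha_S$ lies under an admissible character of degree $o\alpha(1)$, or possibly $2o\alpha(1)$ if $S=\PO_8^+(q)$ and $p$ is odd.
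\end{lem}

\begin{proof}
The restriction of $\alpha$ to $A\cap\wt S$ lies in the principal block and extends to $A_\alpha$. It lies under a character of $p'$-degree in $B_0(A_\alpha)$. The group $A_\alpha/(A\cap\wt S)$ is abelian unless $S=\PO_8^+(q)$, in which case its character degrees are at most $2$. Apply Gallagher's theorem, and induce to $A$ using \cite[Corollary 6.2 and Theorem 6.7]{N98}.
\end{proof}

\subsection{Unipotent characters and classical groups}

Let $p\nmid q$. Unipotent characters of $\wt S$ restrict irreducibly to $S$. They are $\Aut(S)$-invariant, except for those labelled by degenerate symbols and certain characters of $D_4(q)$, $B_2(2^f)$, $G_2(3^f)$ and $F_4(2^f)$ \cite[Theorem 2.5]{Ma08}.

Suppose that $S$ is not a Suzuki or Ree group. Let $e$ be the order of $q$ modulo $p$, or modulo $4$ if $p=2$. Let $\mathbf L$ be the centralizer of a Sylow $e$-torus, and $W_e$ its relative Weyl group. The $e$-Harish-Chandra series of $(\mathbf L,1)$ is parametrized by $\Irr(W_e)$ \cite{BMM}, and it lies in the principal block \cite[Theorem A]{Eng}. By \cite[Corollary 6.6]{Ma07}, a member of this series has $p'$-degree exactly when its parameter does. If $\mathbf L$ is a torus, the same result shows that the series contains every unipotent character of $p'$-degree. This is the case when $p\leq3$.

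Let $S$ be $\PSL_n^\eps(q)$ (type $A$), or of type $B_n$ or $C_n$, or of type $D_n$ or ${}^2D_n$ (type $D$). Let $e'$ be the order modulo $p$ of $\eps q$ in type $A$, and of $q^2$ in the other types. The series above consists of the characters whose partition or symbol has the same $e'$-core, or $e'$-cocore, as that of the trivial character. Let $w$ be their common weight. Their parameters are given by their quotients, which are multipartitions of $w$. The group $W_e$ is $C_{e'}\wr\fS_w$ in type $A$, and has index at most $2$ in $C_{2e'}\wr\fS_w$ otherwise. In type $A$ with $p=2$ we work with $e'=1$ and $\fS_n$ for all odd $q$. This is legitimate because all unipotent characters lie in the principal block, and their degrees have the same parity as those of the corresponding characters of $\fS_n$.

Put $\kappa=\lfloor\log_pw\rfloor$, $E=e'p^\kappa$ and $m=n-E$. Then $d\leq\kappa+1$ if $p$ is odd or the type is $A$, and $d\leq\kappa+2$ otherwise (see \cite[Section 2]{CLST} and \cite[Section 5]{Ma07}).

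\begin{pro}\label{hooks}
Suppose that $\kappa\geq1$ and $S\neq\PO_8^+(q)$. Then $\wt S$ has $E-1$ usable $\Aut(S)$-invariant unipotent characters of distinct degrees. It has $E$ of them, unless the type is $A$ and $m<E$, or the type is $D$ and $m=0$.
\end{pro}

\begin{proof}
In the multipartition of the trivial character, replace the component $(w)$ by $(w-p^\kappa)$, and then add a rim hook of length $p^\kappa$ to any component. The resulting parameter has $p'$-degree. If the hook is added to the same component, this follows from \cite{Mac}. Otherwise the character of the wreath product has degree $\binom{w}{p^\kappa}\binom{p^\kappa-1}{i}$ for some $i$.

In terms of $\beta$-sets and symbols, we take the label of the trivial character in rank $m$ and increase one entry by $E$, possibly changing its row. After a shift, the entries of that label are
\[\{\dots,-2,-1,m\},\qquad\{\dots,-2,-2,-1,-1,m\},\qquad\{\dots,-2,-2,-1,-1,0,m\}\]
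in type $A$, types $B$ and $C$, and type $D$, respectively. For $1\leq j\leq E$, replace a suitable copy of $-j$ by $E-j$. This is impossible only for $j=E-m$ in type $A$, and for $j=E$ in type $D$ with $m=0$. The characters obtained are nontrivial, and their symbols are not degenerate.

The largest power of the characteristic dividing such a degree is $q^a$, or possibly $q^a/2$ if $q$ is even and the type is not $A$. Here $a$ is, up to an additive constant, the sum of $\min\{x,y\}$ over all pairs of entries. Passing from $j$ to $j+1$ replaces the entries $-j-1$ and $E-j$ by $-j$ and $E-j-1$. This increases $a$ by $1$ plus the number of other entries in $[-j,E-j-1]$. The increase is at least $2$ outside type $A$, so the degrees are distinct.
\end{proof}

\subsection{Non-defining characteristic}

We leave $\PSL_2(5)$ and $\PSp_4(3)$ for $p=2$, and $\PSL_4^{-1}(2)$ for $p=3$, to the next subsection, as they are also of Lie type in characteristic $p$.

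\begin{pro}\label{cross}
Theorem \ref{simple1} holds for all other groups $S$ of Lie type with $p\nmid q$.
\end{pro}

\begin{proof}
By Proposition \ref{abelian}, we may assume that $p\leq3$ or $d\geq2$.

Let $S\neq\PO_8^+(q)$ be classical. If $p$ is odd and $\kappa\geq1$, then $E-1\geq\kappa+2$ unless $E=3$. For $E=3$, Proposition \ref{hooks} still gives three characters, except in type $A$ with $n\leq5$. If $p=2$ and $\kappa\geq3$, then $E-1\geq\kappa+3$.

Let $p=2$ and $\kappa=2$. We need one character besides those of Proposition \ref{hooks}. If $m\geq2$, or if $m=1$ in types $B$ and $C$, we take $\St$, which is not among them. In type $D$ with $m=1$, we also allow $j=0$. In types $B_4$ and $C_4$, the value $j=1$ gives two characters, of degrees $\frac12q\Phi_3\Phi_8$ and $\frac12q\Phi_6\Phi_8$. In all these cases Lemma \ref{usable} yields a family of size $d+1$.

Most of the remaining classical groups, and all remaining exceptional groups, appear in Table \ref{T1}. There $q\equiv\eta\pmod3$ with $\eta=\pm1$, and $\Phi=(q^5-\eps)/(q-\eps)$. For ${}^2E_6(q)$, and for $\phi_{56,3}$ when $\eta=-1$, we mean the unipotent character whose degree is obtained, up to sign, by changing $q$ to $-q$.

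\begin{table}[ht]
\caption{Characters that form a family together with $\St$}\label{T1}
\[\begin{array}{l|c|c|l}
S&p&d\leq&\text{degrees or labels}\\\hline
\PSL_2(q)&3&1&(q+\eta)^*\\
\PSL_3^\eps(q)&2&2&(q^2+\eps q+1)^*,\ q(q^2+\eps q+1)^*\\
\PSL_3^\eps(q),\ \eta=-\eps&3&1&(q^3-\eps)^*\\
\PSL_4^\eps(q),\ \eta=-\eps&3&1&q^2\Phi_4\\
\PSL_4^\eps(q),\ \eta=\eps&3&2&q^2\Phi_4,\ (q+\eps)\Phi_4{}^{*\dagger}\\
\PSL_5^\eps(q)&2&3&\Phi^*,\ q^2\Phi,\ q^4\Phi\\
\PSL_5^\eps(q)&3&2&q^2\Phi,\ q^4\Phi\\
\PSp_4(q)&3&1&\frac12q(q+\eta)^2\\
B_3(q),\ C_3(q)&2&3&\frac12q\Phi_3\Phi_4,\ q^2\Phi_3\Phi_6,\ q^3\Phi_3\Phi_6\\
\PO_8^-(q)&2&3&q^2\Phi_3\Phi_6,\ \frac12q^3\Phi_3\Phi_8,\ q^6\Phi_3\Phi_6\\
\PO_8^+(q)&3&2&q\Phi_4^2,\ q^7\Phi_4^2\\
G_2(q)&2&2&\Phi_3\Phi_6{}^*,\ q^2\Phi_3\Phi_6{}^*\\
G_2(q)&3&2&(q^3+\eta)^*,\ q^3(q^3+\eta)^*\\
{}^2G_2(q)&2&1&\Phi_6{}^*\\
{}^3D_4(q)&2,3&2&q\Phi_{12},\ q^7\Phi_{12}\\
{}^2F_4(q)&3&2&\Phi_1\Phi_4^2\Phi_{12}{}^*,\ q^3\Phi_1\Phi_4^2\Phi_{12}{}^*\\
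F_4(q)&2&4&\phi_{9,2},\ \phi'_{1,12},\ \phi'_{9,6},\ \phi_{9,10}\\
F_4(q)&3&2&\phi'_{2,4}{}^\dagger,\ \phi'_{2,16}{}^\dagger\\
E_6^\eps(q)&2&4&\phi_{15,5},\ \phi_{81,6},\ \phi_{81,10},\ \phi_{15,17}\\
E_6^\eps(q),\ \eta=\eps&3&3&\phi_{20,2},\ \phi_{64,4},\ \phi_{20,20}\\
E_6^\eps(q),\ \eta=-\eps&3&2&\phi_{20,2},\ \phi_{20,20}\\
E_6^\eps(q)&5&2&\phi_{81,6},\ \phi_{81,10}\\
E_7(q)&2&4&\phi_{7,1},\ \phi_{27,2},\ \phi_{27,37},\ \phi_{7,46}\\
E_7(q)&3&3&\phi_{7,1},\ \phi_{56,3},\ \phi_{7,46}\\
E_7(q)&5,7&2&\phi_{27,2},\ \phi_{27,37}\\
E_8(q)&2&5&\phi_{35,2},\ \phi_{567,6},\ \phi_{525,12},\ \phi_{567,46},\ \phi_{35,74}\\
E_8(q)&3&3&\phi_{8,1},\ \phi_{35,2},\ \phi_{35,74}\\
E_8(q)&5&2&\phi_{567,6},\ \phi_{567,46}\\
E_8(q)&7&2&\phi_{8,1},\ \phi_{8,91}
\end{array}\]
\end{table}

For the exceptional groups other than Ree groups, our assumption implies that $\mathbf L$ is a torus. The bound for $d$ is then $1+d(W_e)$, by \cite[Theorems 5.14 and 5.19]{Ma07}, except for $G_2(q)$ with $p=3$. The Sylow $3$-subgroups of $G_2(q)$ and ${}^2F_4(q)$ lie in $\SL_3^\eta(q)$ and are metabelian, and the Sylow $2$-subgroups of ${}^2G_2(q)$ are abelian.

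All listed degrees are prime to $p$. The unstarred characters are unipotent. The starred ones lie in the Lusztig series of an element of order $p$ in the simply connected dual group, and correspond to the trivial or the Steinberg character of its centralizer. In type $A$ they lie in the principal block by \cite{FS} and \cite[Theorem 21.14]{CE}. In $G_2(q)$ and the Ree groups, a Sylow $p$-subgroup contains its centralizer, so there is only one block of maximal defect. Thus the listed characters and $\St$ are usable. They are $\Aut(S)$-invariant, except that those marked $\dagger$ have orbits of length at most $2$. In each row, Lemma \ref{usable} gives a family of size at least $d+1$.

Five cases remain. For the subgroups of the groups of small rank we refer to \cite[Chapter 8]{BHR}. Recall that $\St$ does not vanish on semisimple elements.

\smallskip
(a) \emph{$S=\PSL_3^\eps(q)$, with $p=3$ dividing $q-\eps$.} The unipotent degrees $q(q+\eps)$ and $q^3$ give a family of size $2$. This suffices if $9\nmid q-\eps$, since then $d=1$. Otherwise $d=2$ and $q\geq8$. An element of order $(q^2+\eps q+1)/3$ lies in only one maximal subgroup, the normalizer of its torus, and this has index divisible by $3$. So (F1) holds.

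\smallskip
(b) \emph{$S=\PSL_2(q)$, with $p=2$ and $q\geq7$.} Let $q\equiv\eps\pmod4$, and let $\cA$ consist of an admissible extension of $\St$. If $q\geq9$, a proper subgroup of odd index has no element of order $(q+\eps)/2$, except for $\fA_5<\PSL_2(11)$, which has no element of order $6$. So (F1) holds. If $q=7$, then $S\cong\SL_3(2)$ and (F2) holds. We obtain (ii) of Theorem \ref{simple1} if $q\equiv\pm3\pmod8$, and (iii) otherwise.

\smallskip
(c) \emph{$S=\PSp_4(q)$, with $p=2$ and $q\geq5$.} Here $d\leq3$, and the unipotent degrees $\frac12q\Phi_4$ and $q^4$ give a family of size $2$. The only maximal subgroups with an element of order $(q^2+1)/2$ have type $\PSL_2(q^2).2$ and even index, so (F1) holds. The Lusztig series of a non-central involution contains an invariant character of degree $q\Phi_4$ that is irreducible on $S$. Together with the unipotent degree $\frac12q(q+\eps)^2$, where $q\equiv\eps\pmod4$, this gives a reserve of size $1$.

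\smallskip
(d) \emph{$S=\PSL_4^\eps(q)$, with $p=2$.} Here $d\leq3$, and Proposition \ref{hooks} gives a family of size $3$. The semisimple character attached to $\operatorname{diag}(1,1,-1,-1)$ lies in $B_0(\wt S)$ and is invariant. On $S$ it splits into two characters of odd degree $b=\frac12\Phi_4(q^2+\eps q+1)$. If $A$ fixes them, we obtain a fourth member of the family, since $b$ divides none of the other three degrees. Otherwise $2b$ is a degree of $A$, and together with the unipotent degree $q^2\Phi_4$ it gives a reserve of size $1$.

\smallskip
(e) \emph{$S=\PO_8^+(q)$, with $p=2$.} Here $d\leq1+d(W(D_4))=3$. Each of the unipotent degrees $q^2\Phi_3\Phi_6$ and $q^6\Phi_3\Phi_6$ belongs to an $\Aut(S)$-orbit of length $3$. By Lemma \ref{usable}, these and $q^{12}$ give a family of size $3$. The invariant unipotent characters of degrees $\frac12q^3\Phi_4^2\Phi_6$ and $\frac12q^3\Phi_4^2\Phi_3$ give a reserve of size $1$.
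\end{proof}

\subsection{Defining characteristic}

Let $q=p^f$. The filtration of a Sylow $p$-subgroup by heights of roots shows that $d\leq\lceil\log_2h\rceil$, where $h$ is the Coxeter number of the ambient algebraic group. A Sylow $p$-subgroup of $S$ contains its centralizer in $A$, so all characters of $A$ of $p'$-degree lie in $B_0(A)$.

Let $G^*$ be the simply connected group dual to $\wt S$, with centre $Z$. A semisimple element $s\in G^*$ gives a semisimple character $\chi_s\in\Irr(\wt S)$ of degree $|G^*:\bC_{G^*}(s)|_{p'}$. Its restriction to $S$ is a sum of $o(s)$ irreducible characters, where $o(s)$ is the number of $z\in Z$ such that $sz$ is conjugate to $s$.

Suppose that $s\notin Z$ and that its class is stable under field and graph automorphisms. Then $\chi_s$ is invariant \cite[Corollary 2.5]{NTT}, so it extends to $\Aut(S)$. Restricting to $A$, we obtain an admissible $\alpha_s$ with
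\[\alpha_s^\circ=\chi_s(1)/o(s),\qquad\alpha_s(1)\leq\chi_s(1)<|S|_{p'}.\]
The last inequality holds because $\bC_{G^*}(s)\geq\langle s\rangle Z>Z$. Hence any family of such characters is firm. Two of them satisfy the inequality required of a family if $\chi_{s'}(1)/\chi_s(1)>o(s')$. They also satisfy it if this ratio involves a prime larger than $o(s)$ and $o(s')$.

\begin{pro}\label{defining}
Theorem \ref{simple1} holds if $S$ is of Lie type in characteristic $p$.
\end{pro}

\begin{proof}
The group $\PSL_3(2)\cong\PSL_2(7)$ has been treated. For the others we verify (ii) of Theorem \ref{simple1}. Let $\zeta_1\in\overline{\mathbb F}_p$ have order $p+1$. For $j\geq2$, let the order of $\zeta_j$ be the odd part of $p^j+1$. Let $\Delta_j$ be the diagonal matrix whose entries are the $2j$ distinct elements $\zeta_j^{p^i}$. This set of eigenvalues is closed under inversion and under $p$th powers.

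\smallskip
(a) \emph{$S=\PSL_n^\eps(q)$, with $(n,p)\neq(3,2)$.} We need $\lceil\log_2n\rceil$ characters. Let $s_j$ consist of $j$ blocks $\Delta_1$ and an identity block, and let $u=\operatorname{diag}(\Delta_2,I)$ and $v=\operatorname{diag}(\Delta_1,\Delta_2,I)$. Writing $[i]=q^i-\eps^i$, we have
\[a_j=\chi_{s_j}(1)=\frac{[n]\cdots[n-2j+1]}{c_j},\qquad b=\chi_u(1)=\frac{[n]\cdots[n-3]}{\tau}.\]
Here $c_j=\prod_{i\leq j}[i]^2$ if $\eps=(-1)^f$, and $c_j=\prod_{i\leq j}(q^{2i}-1)$ otherwise. Also $\tau=q^4-1$ if $f$ is odd, and $\tau\in\{[2]^2,[1]^4\}$ if $f$ is even.

For $n=2$ use $s_1$. For $n=3$ use $s_1$ and $\operatorname{diag}(-1,-1,1)$, whose degrees have ratio $q\pm1$. For $n=4$ use $s_1$ and $u$, noting that $b/a_1=[1][2]c_1/\tau\neq1$. In the last two cases $o=1$ for both elements.

For $5\leq n\leq8$ use $s_1$, $s_2$ and $u$. They have $o=1$, except that $o(s_2)$ may be $3$ if $n=6$, and $o(u)$ may be $5$ if $n=5$ and $f$ is even. The ratio $a_2/a_1\geq[n-2][n-3]/(q^4-1)$ exceeds $1$, and it exceeds $3$ if $n\geq6$. The ratio $b/a_2=c_2/\tau$ is at least $3$, and it exceeds $5$ if $f$ is even. For $9\leq n\leq16$ add $v$, which has $o(v)=1$ and $\chi_v(1)=b[n-4][n-5]/c_1>b$. For $n\geq17$ use the $s_j$ with $3j<n$. These have $o(s_j)=1$ and strictly increasing degrees.

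\smallskip
(b) \emph{Types $B$, $C$ and $D$, except $\PSp_4(2^f)$ and $\PO_8^+(q)$.} Let $u_1=a^\vee(\zeta_1)$ for a long root $a$ of $G^*$. For $j\geq2$, let $u_j$ be the element of odd order that acts as $\operatorname{diag}(\Delta_j,I)$ on the natural module. We take $j\leq n$ in types $B$ and $C$, and $j\leq n-1$ in type $D$. This gives at least $\lceil\log_2h\rceil$ stable classes, all with $o=1$. It suffices to see that their degrees increase with $j$.

For $j\geq2$, and also for $j=1$ if $G^*$ is symplectic, the centralizer of $u_j$ has the order of a product of a torus $T_j$ and a classical group of rank $n-j$. Here $|T_j|=(q^{j/g}\pm1)^g$ with $g=\gcd(j,f)$, and the sign is $+$ if $f$ is odd. So $|T_j|/|T_{j-1}|$ is less than $q$ if $f=1$, and less than $3q$ if $f>1$. In both cases it is less than $q^2-1$. On the other hand, lowering the rank divides the $p'$-order of the classical factor by at least $q^2-1$. Finally, if $G^*$ is orthogonal, then for $u_1$ the torus $T_2$ is replaced by $\mathrm{GU}_2(q)$ if $f$ is odd, and by $\mathrm{GL}_2(q)$ if $f$ is even. Accordingly, $\chi_{u_2}(1)/\chi_{u_1}(1)$ is at least $(q+1)(q^2-1)^2/(q^2+1)^2$ or $(q-1)^2/(q+1)$, and so exceeds $1$.

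\smallskip
(c) \emph{The groups in Table \ref{T2}.} The table lists types of centralizers, with the orders of the elements in parentheses, and $T_i$ now denotes a torus of rank $i$. For $D_4$ and ${}^3D_4$ the elements are taken in $G_2(p)$. For $E_6^\eps$ they are taken in $F_4$. The element of order $5$ is $u_2$, in a subgroup of type $D_4$, and $-1$ lies in the Weyl groups of $F_4$, $E_7$ and $E_8$. For $G_2(3^f)$ and ${}^2G_2(3^f)$ the elements are taken in ${}^2G_2(3)$, and $d\leq2$ because the Sylow $3$-subgroups have class $3$. Thus all the classes are stable. Comparing the orders of the centralizers, one finds that one of the two criteria preceding the proposition applies to any two entries in a row.

\begin{table}[ht]
\caption{Stable semisimple classes}\label{T2}
\[\begin{array}{l|c|c|l}
\text{type}&p&d\leq&\text{centralizers}\\\hline
G_2&2&3&A_2\,(3),\ A_1T_1\,(3),\ T_2\,(7)\\
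G_2,\ {}^2G_2&3&2&A_1^2\,(2),\ T_2\,(7)\\
G_2&\geq5&3&A_1^2\,(2),\ A_1T_1\,(p+1),\ T_2\,(p^2+p+1)\\
D_4,\ {}^3D_4&2&3&A_2T_2\,(3),\ A_1^3T_1\,(3),\ T_4\,(7)\\
D_4,\ {}^3D_4&\text{odd}&3&A_1^4\,(2),\ A_1^3T_1\,(p+1),\ T_4\,(p^2+p+1)\\
F_4&\text{odd}&4&B_4,\ C_3A_1\,(2);\ \ C_3T_1,\ A_3A_1\,(4)\\
E_6^\eps&2&4&A_5T_1,\ D_4T_2,\ A_2^3\,(3);\ \ A_3T_3\,(5)\\
E_6^\eps&\text{odd}&4&D_5T_1,\ A_5A_1\,(2);\ \ A_5T_1,\ D_4T_2\,(4)\\
E_7&2&5&E_6T_1,\ D_6T_1,\ D_5A_1T_1,\ A_6T_1,\ A_5A_2\,(3)\\
E_7&\text{odd}&5&D_6A_1\,(2);\ \ E_6T_1,\ D_6T_1,\ A_7,\ D_5A_1T_1\,(4)\\
E_8&2&5&E_7T_1,\ D_7T_1,\ E_6A_2,\ A_8\,(3);\ \ D_6T_2\,(5)\\
E_8&\text{odd}&5&E_7A_1,\ D_8\,(2);\ \ E_7T_1,\ A_7A_1,\ D_5A_3\,(4)
\end{array}\]
\end{table}

In all remaining cases $p=2$.

\smallskip
(d) \emph{$S={}^2B_2(q)$ or ${}^2F_4(q)$, with $q\geq8$.} Here $|\Out(S)|=f$ is odd, so every character of $A$ over a nontrivial character of odd degree is admissible. For ${}^2B_2(q)$ we have $d=2$, and we use the degrees $q^2+1$ and $(q-1)(q-\sqrt{2q}+1)$. Their least common multiple is $|S|_{2'}$, which is more than $f$ times either of them.

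For ${}^2F_4(q)$ we have $d\leq4$. The elements of orders $3$, $5$ and $13$ in ${}^2F_4(2)$ have centralizers of types $A_2^2$, $B_2T_2$ and $T_4$, and give invariant characters of distinct degrees. We add a semisimple character whose centralizer is $\SL_2(q)\times C_{q-1}$. The odd part $(q^2-1)(q-1)$ of this order exceeds $f$, is prime to $65$, and is less than $|\SU_3(q)|_{2'}$. So the fourth degree divides none of the other three, and we get a firm family of size $4$.

\smallskip
(e) \emph{$S=F_4(q)$ or $\PSp_4(q)$.} For $F_4(q)$ we have $d\leq4$, and the same three elements of ${}^2F_4(2)$ give a firm family. The invariant unipotent characters of degrees $\frac1{12}q^4\Phi_3^2\Phi_4^2\Phi_6^2\Phi_8$ and $\frac14q^4\Phi_1^2\Phi_2^2\Phi_3^2\Phi_6^2\Phi_8$ give a reserve of size $1$. For $\PSp_4(q)$ with $q\geq4$ we have $d=2$. We use an element of order $5$ in ${}^2B_2(2)$, and the reserve given by the unipotent degrees $\frac12q(q\pm1)^2$.

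\smallskip
(f) \emph{$S=\PSL_3^\eps(q)$, with $q\geq4$.} Here $d=2$, and $\{\alpha_{s_1}\}$ is a firm family. Let first $S=\PSL_3(4)$, which has two characters of each of the degrees $45$ and $63$. If $A$ fixes one of them, then it extends to $A$ and gives a second member of the firm family. Otherwise $\{90,63\cdot2\}$ gives a reserve.

In the other cases let $\delta=\gcd(3,q-\eps)$. Faithful characters of the cyclic tori of orders $n_1=(q^2-1)/\delta$ and $n_2=(q^2+\eps q+1)/\delta$ give irreducible characters of $S$ of degrees $x_1=q^3-\eps$ and $x_2=(q-\eps)(q^2-1)$. Their $\Aut(S)$-orbits have length $|\langle2,-1\rangle:\langle\eps q\rangle|$, computed in the units modulo $n_i$. We have $2^j+1<n_i$ for every proper divisor $j$ of $(i+1)f$. So $\langle2,-1\rangle$ has order $2(i+1)f$, and both orbits have length $2f=|\Aut(S):\wt S|$. Hence $A$ has characters of degrees $cx_1$ and $cx_2$, where $c=|A:A\cap\wt S|$. If $c$ is even, they give a reserve. If $c$ is odd, they form a firm family, because $c\leq f<n_i$ and $\operatorname{lcm}(x_1,x_2)=n_ix_i=|S|_{2'}$.
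\end{proof}

\section{Alternating groups}\label{s4}

The groups $\fA_5$ and $\fA_6$ were treated as groups of Lie type. The following result completes the proof of Theorem \ref{simple1}.

\begin{pro}\label{alt}
If $S=\fA_n$ with $n\geq7$, then $A$ has a family of size $d+1$.
\end{pro}

\begin{proof}
Put $\kappa=\lfloor\log_pn\rfloor\geq d$, $E=p^\kappa$ and $m=n-E$. For $0\leq x\leq E-1$ with $x\neq m$, let
\[\lambda_x=(m,x+1,1^{E-1-x})\ \text{ if }x<m,\qquad\lambda_x=(x,m+1,1^{E-1-x})\ \text{ if }x>m.\]
Each $\lambda_x$ arises from $(m)$ by adding a rim hook of length $E$. So it labels a character in $B_0(\fS_n)$, which has $p'$-degree by \cite{Mac}. By the hook length formula its degree is
\[g(x)=\binom nm\binom{E-1}x\frac{|m-x|}{n-x}.\]
Therefore
\[\frac{g(x+1)}{g(x)}=\frac{E-1-x}{x+1}\cdot\frac{|m-x-1|}{|m-x|}\cdot\frac{n-x}{n-x-1}.\]

Assume that $p$ is odd or $n\geq16$, so that $3\kappa\leq E$. Suppose first that $m>\kappa$. For $x<\kappa$, the three factors are at least $2$, at least $1/2$, and greater than $1$. So $2<g(0)<\dots<g(\kappa)$. In this range, $\lambda_x$ can be self-conjugate only if $x=0$, or if $x=1$ and $m=E\geq5$. In the latter case $g(1)/g(0)=2(E-1)^2/(2E-1)>2$.

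Suppose now that $m\leq\kappa$. For $x\geq E-1-\kappa$, the ratio is at most
\[\frac{\kappa+1}{E-\kappa}\cdot\frac{E-2\kappa}{E-2\kappa-1}<1.\]
So $g(E-1-\kappa)>\dots>g(E-1)>1$, and none of these partitions is self-conjugate. In both cases, restriction to $A$ gives a family of size $\kappa+1$.

Finally, let $p=2$ and $n\leq15$. Characters of odd degree are irreducible on $\fA_n$. For $n\leq9$ we have $d=2$, and $g$ takes the values $15,21,35$ for $n=7$, the values $7,21,35$ for $n=8$, and the values $27,105,189$ for $n=9$. For $10\leq n\leq15$ we have $d\leq3$, and the four smallest permitted values of $x$ give distinct degrees greater than $1$.
\end{proof}

We can now deduce the second statement on simple groups, and with it Theorem \ref{B}.

\begin{proof}[Proof of Theorem \ref{simple2}]
We have $d(\hat S)\leq d+1$, and $d(\hat S)=d$ if the Schur multiplier of $S$ has order prime to $p$. So there is nothing to prove if $k\geq d+1$ or $k\geq d\geq2$. The families constructed above satisfy one of these conditions, except in the following cases.

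Let $S=\PSL_2(p^f)$, where $k=d=1$. Then (i) holds unless $p^f\in\{4,9\}$. For $p^f=9$, the degrees $5$ and $8$ give (iii). The group $\PSL_2(4)\cong\PSL_2(5)$ is included in the next case.

In the remaining cases $p=2$. If $S=\PSL_2(q)$ with $q$ odd, then $d(\hat S)\leq2$, and $q$ together with the odd one of $(q\pm1)/2$ gives (iii). If $S=\PSp_4(q)$ with $q$ odd, then $d(\hat S)\leq3$ and $k=2$, so (ii) holds. If $S$ is $J_3$, $\PSp_4(2^f)$, $\PSL_3^\eps(2^f)$ with $f\geq2$, or $F_4(2^f)$, then $k\geq d-1$ and $d\geq2$. So (ii) holds unless the multiplier has even order, that is, unless $S$ is $\PSL_3(4)$ or $F_4(2)$. For these two groups (iii) holds, with the degrees $20,35,45$ and $833,1105,1326,1377,22932$, respectively.
\end{proof}

\section{Further remarks on Question \ref{A}}\label{s5}

\subsection{Heights in $p$-solvable groups}

If $G$ is $p$-solvable, the chief factor in the proof of Lemma \ref{step} is abelian, and the proof of Theorem \ref{all} ends at Step 2 without using close pairs. So $d(G)\leq\mathsf s(G)$ for these groups, independently of the classification.

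\begin{proof}[Proof of Theorem \ref{C}]
We may assume that $\bO_{p'}(G)=1$. Then $\Irr(B)=\Irr(G)$ by \cite[Theorem 10.20]{N98}, and $N=\bO_p(G)$. The first inequality follows from Lemma \ref{chain}.

For the second we may assume that $N<P$. Then $M=\bO_{p,p'}(G)$ has no normal $p$-complement, and $G/M$ has a sparse set $\cD$ of size at least $\dl(P/N)$. For each $p$-part that occurs in $\cD$, Lemma \ref{step} gives a degree of $G$ with that $p$-part which exceeds all such members of $\cD$. So $\cD$ contains none of the $|\hgt(B)|$ degrees of $G$ that are largest for their $p$-part. Hence $|\cD|\leq|\cd(B)|-|\hgt(B)|$.
\end{proof}

The first inequality is an equality for extraspecial $p$-groups, and the second for $\fS_4$ with $p=2$.

\subsection{Other blocks}

The strict growth in Lemma \ref{step} depends on $\chi$ being trivial on $M$. The characters of a non-principal block need not be trivial on any suitable normal subgroup. A substitute would have to produce two degrees of height zero from the failure of nilpotency. This is the content of the conjecture of Malle and Navarro \cite{MN11}, which for $p$-solvable groups they relate to a question on large orbits of linear groups. Our argument therefore leaves Question \ref{A} open for non-principal blocks, even when $G$ is $p$-solvable.

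\end{document}
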